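\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MN}{\mathcal{MN}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\perp\!\!\!\perp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Order Invariance and Cross-Variable Shrinkage\\ in Bayesian VARs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Large Bayesian VARs are often estimated under priors that make the
equations of a recursive structural form independent. Chan (2022) shows that
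normal-inverse-gamma priors of this kind can induce a prior on the error
covariance matrix that is the same in every ordering of the variables. We find
all priors, on the coefficients and the covariance matrix jointly, whose
equations are independent in every ordering. We assume no parametric form, no
density and no moments. Such a prior splits into independent, uncorrelated
blocks, and it is natural conjugate on each block of three or more variables. We
also determine exactly which sets of orderings imply the property for all the
others. The smallest have about $\log_2\log_2 n$ members, or three if the prior
imposes no zero restrictions. Independence in just one ordering and its reverse
rules out cross-variable shrinkage between correlated equations. Finally, we
characterize the Wishart distribution by three block partitions, the least
possible number, without a density assumption.

\bigskip
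\noindent Keywords: conjugate prior, variable ordering, parameter independence,
Wishart distribution, Minnesota prior

\bigskip
\noindent JEL classifications: C11, C32, C55
\end{abstract}

\section{Introduction}

Much of the computational progress on large Bayesian vector autoregressions
(VARs) comes from writing the model as a recursive system and treating its
equations one at a time. If the parameters of different equations are
independent under the prior, they are also independent under the posterior, and
the marginal likelihood is a product of small factors. Chan (2022) uses this
idea to build the asymmetric conjugate prior. It has a closed-form marginal
likelihood and, unlike the natural conjugate prior, it allows cross-variable
shrinkage: own lags and other lags may be shrunk by different amounts.

A recursive system requires an ordering of the variables, and this choice can
matter in practice (Arias, Rubio-Ram\'irez and Shin, 2023; Chan, Koop and Yu,
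2024). The main proposition of Chan (2022) and its corollaries address the
concern for the error covariance matrix. They show that particular
normal-inverse-gamma priors on the equations are equivalent to an
inverse-Wishart prior, which can therefore be reproduced in any ordering. Those
results concern one parametric family, and they do not cover the VAR
coefficients. They leave open whether some equation-by-equation prior combines
cross-variable shrinkage with invariance of the whole prior.

We settle this question. Theorem~\ref{thm:main} lists every prior under which
the equations are independent in all orderings. It applies to arbitrary
probability measures, which matters because familiar priors, such as that of
Litterman (1986), have no joint density. The theorem also identifies the sets of
orderings that are enough to check. Theorem~\ref{thm:any} classifies the priors
with independent equations in any given set of orderings, provided that no
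partial correlation is fixed at zero. The answer to the question is negative:
between equations with correlated errors, two opposite orderings already exclude
cross-variable shrinkage.

The closest earlier work is on Gaussian graphical models. Geiger and Heckerman
(2002) characterize the Wishart and normal-Wishart laws in dimension $n\ge3$,
assuming a density and independence across every block partition. Geiger and
Heckerman (1998) treat positive densities in dimension two, where an arbitrary
function of the off-diagonal precision appears. Massam and Weso{\l}owski (2006)
reduce the hypothesis for the Wishart law to three pairs of partitions, for laws
with a regular density. They do so by linking the problem to the Matsumoto--Yor
property, whose scalar version had been characterized without densities by Letac
and Weso{\l}owski (2000). We use this link too. Relative to these papers, we
remove the density assumption in every dimension, allow any number of
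regressors, find the singular solutions, and give necessary and sufficient
conditions on the orderings. For the Wishart law itself,
Theorem~\ref{thm:three} needs only three partitions.

Section~\ref{s:main} sets up the problem and states the two classifications.
Section~\ref{s:ext} gives extensions to priors with zero restrictions and to
block partitions. Section~\ref{s:app} applies the results to the asymmetric
conjugate prior, and Section~\ref{s:conc} concludes. The proofs are collected in
two appendices.

\section{Bayesian VARs and Separable Priors}\label{s:main}

Write the reduced-form VAR in $n$ variables as
\[
 y_t=Bx_t+\varepsilon_t,\qquad \varepsilon_t\sim\mathcal N(0,\Sigma),
\]
where $x_t$ holds $k$ regressors, usually an intercept and $p$ lags. Our results
concern only the prior and hold for every $k\ge0$. Put $\theta=(B,\Sigma)$ and
$\Omega=\Sigma^{-1}$. A \emph{prior} is any Borel probability measure for
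$\theta$ under which $\Sigma$ is positive definite. We write $X\not\equiv0$ if
$X$ is nonzero with positive probability.

\subsection{The VAR in Recursive Form}

Let $N=\{1,\ldots,n\}$. We write $J+i$ and $J-i$ for adding and removing an
element, and $B_J$ for the rows of $B$ in $J$. For disjoint $J,K\subset N$, the
regression of $y_{K,t}$ on $(x_t,y_{J,t})$ has parameter
\[
 \theta_{K|J}=\big((B_K-\alpha B_J,\ \alpha),\ \Sigma_{KK\cdot J}\big),\qquad
 \alpha=\Sigma_{KJ}\Sigma_{JJ}^{-1},\quad
 \Sigma_{KK\cdot J}=\Sigma_{KK}-\alpha\Sigma_{JK}.
\]
This is a model of the original form with $|K|$ variables and $k+|J|$
regressors, so all our definitions and results apply to it. We put
$\theta_K=\theta_{K|\emptyset}$.

Given an ordering of $N$, the structural equation for variable $i$ has parameter
$\theta_{i|J}$, where $J$ is the set of predecessors of $i$. We call a prior
\emph{separable} in the ordering if these $n$ parameters are independent. This
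is the global parameter independence of Geiger and Heckerman (2002). A prior is
\emph{fully separable} if it is separable in every ordering. Thus a rule that
assigns independent priors to the equations is order invariant exactly when it
always produces the same, fully separable, prior.

Finally, we call $J$ a \emph{cut} if $\theta_J\ind\theta_{N\setminus J|J}$. A
prior is separable in an ordering if and only if every initial segment of that
ordering is a cut.

\subsection{The Natural Conjugate Family}

Let $\MN(M,\Sigma,V)$ be the normal law of a matrix $B$ with mean $M$ and
$\Cov(B_{ir},B_{js})=\Sigma_{ij}V_{rs}$. The \emph{column covariance} $V$ may be
singular. For $S$ positive definite and $0<\lambda<\infty$, write
$\Sigma\sim\IW_\lambda(S)$ if $\Omega$ has density proportional to
$|\Omega|^{\lambda-1}\e^{-\tr(S\Omega)/2}$. This is the inverse-Wishart law with
$2\lambda+n-1$ degrees of freedom, and we call $\lambda$ its \emph{shape}. Let
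$\IW_\infty(S)$ be the point mass at $S$. The natural conjugate family $\cC$
consists of the laws $\cC(M,V,\lambda,S)$ given by
\[
 \Sigma\sim\IW_\lambda(S),\qquad (B\mid\Sigma)\sim\MN(M,\Sigma,V),
 \qquad 0<\lambda\le\infty.
\]

We also need a larger family, in which one entry is unrestricted. For $i\ne j$,
a prior belongs to $\cC_{ij}$ if $(B\mid\Sigma)\sim\MN(M,\Sigma,V)$ and one of
two conditions holds. Either all entries of $\Sigma$ except
$\Sigma_{ij}=\Sigma_{ji}$ are constant, or the law of $\Omega$ on the positive
definite cone is
\begin{equation}\label{eq:free}
 |\Omega|^{\lambda-1}\e^{-\tr(S\Omega)/2}\,H(\di\Omega_{ij})
 \prod_{r\le s,\ \{r,s\}\ne\{i,j\}}\di\Omega_{rs}
\end{equation}
for some $0<\lambda<\infty$, symmetric $S$ and Radon measure $H$ on $\R$. For
example, reweighting a member of $\cC$ of finite shape by $2+\sin\Omega_{ij}$
gives a member of $\cC_{ij}\setminus\cC$.

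The next lemma records the known direction of our results. For the covariance
matrix, parts (i) and (ii) are the block form of Proposition~1 and
Corollaries~1--3 in Chan (2022).

\begin{lemma}\label{lem:bartlett}
Let $J\subset N$ and $K=N\setminus J$.

(i) Under $\cC(M,V,\lambda,S)$, the set $J$ is a cut,
$\theta_J\sim\cC(M_J,V,\lambda,S_{JJ})$ and
\[
 \theta_{K|J}\sim\cC\big((M_K-\bar\alpha M_J,\bar\alpha),\,V^J,\,
 \lambda+|J|/2,\,S_{KK\cdot J}\big).
\]
Here $\bar\alpha=S_{KJ}S_{JJ}^{-1}$ and
\begin{equation}\label{eq:VJ}
 V^J=\begin{pmatrix}V+M_J'QM_J&-M_J'Q\\-QM_J&Q\end{pmatrix},
\end{equation}
with $Q=S_{JJ}^{-1}$ if $\lambda<\infty$ and $Q=0$ if $\lambda=\infty$.

(ii) Suppose $J$ is a cut, $\theta_J\sim\cC(M_J,V,\lambda,S_{JJ})$, and
$\theta_{K|J}$ has a law in $\cC$ with shape $\lambda+|J|/2$ and column
covariance $V^J$. Then the prior is in $\cC$, with shape $\lambda$ and column
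covariance $V$.

(iii) A prior in $\cC_{ij}$ is separable in every ordering that ends in $i$
or~$j$.
\end{lemma}

The proof is in Appendix~A. From now on, $\theta_{K|J}\in\cC$ means that the law
of $\theta_{K|J}$ is in $\cC$.

\subsection{Fully Separable Priors}

Call a set $\cP$ of orderings \emph{suitable} if, for any three distinct
variables $h,i,j$, some ordering in $\cP$ puts $h$ after both $i$ and $j$. Our
main result follows.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and let $\cP$ be suitable, for instance the set of all orderings.
For any prior, the following are equivalent.
\begin{enumerate}
\item[(a)] The prior is separable in every ordering in $\cP$.
\item[(b)] The prior is fully separable.
\item[(c)] There is a nonrandom partition of $N$ into blocks $G$ such that
$\Sigma$ is almost surely block diagonal and the $\theta_G$ are independent. The
law of $\theta_G$ is arbitrary if $|G|=1$, is in $\cC_{ij}$ if $G=\{i,j\}$, and
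is in $\cC$ if $|G|\ge3$.
\end{enumerate}
If $\cP$ is not suitable, there is a prior that satisfies (a) but not (b).
\end{theorem}

The proof is in Appendix~B. The two classical priors sit at the two ends of the
list. The natural conjugate prior has one block, and the prior of Litterman
(1986), with its fixed diagonal $\Sigma$, has $n$ blocks.

Suitable sets were introduced by Dushnik (1950). Their least size is asymptotic
to $\log_2\log_2n$ (Spencer, 1971), and it was determined exactly by Ho\c{s}ten
and Morris (1999). It equals $3$, $4$, $5$ and $6$ for $n$ up to $4$, $12$, $81$
and $2646$, respectively. For a VAR in 100 variables, therefore, six well-chosen
orderings certify full separability of any prior, and no five do.

Fewer orderings are enough to determine the form of the prior on $B$. Define the
\emph{correlation graph} on $N$ by joining $i$ and $j$ when
$\Sigma_{ij}\not\equiv0$.

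\begin{proposition}\label{prop:two}
Suppose a prior is separable in every ordering in $\cP$, and any two variables
appear in both orders in $\cP$. (An ordering and its reverse will do.) Then, on
each connected component $G$ of the correlation graph with $|G|\ge2$,
\[
 (B_G\mid\Sigma)\sim\MN(M_G,\Sigma_{GG},V_G)
\]
for nonrandom $M_G$ and $V_G$.
\end{proposition}

The proof is in Appendix~B. To see that this excludes cross-variable shrinkage,
take $i\ne j$ in $G$ and let $r$ and $s$ index their first lags. The proposition
gives
\[
 \Var(B_{ir}\mid\Sigma)\Var(B_{js}\mid\Sigma)
 =\Var(B_{is}\mid\Sigma)\Var(B_{jr}\mid\Sigma).
\]
Under a Minnesota prior with own-lag and other-lag hyperparameters $\kappa_1$
and $\kappa_2$, the left side is $(\kappa_1/\kappa_2)^2$ times the right side.

\subsection{Arbitrary Sets of Orderings}

We say that a prior has \emph{no zero restrictions} if
$\Sigma_{ij\cdot J}\not\equiv0$ for all $i\ne j$ and
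$J\subset N\setminus\{i,j\}$. This holds whenever $\Sigma$ has a density, and
for many singular priors as well.

Let $\cP$ be any nonempty set of orderings, and let
$\emptyset=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_m=N$ be the initial
segments common to all of them. Put $K_r=J_r\setminus J_{r-1}$. Let $L_r$ be the
set of variables that come last within $K_r$ in some ordering in $\cP$. If
$|K_r|\ge2$ then $|L_r|\ge2$, since otherwise there would be another common
segment.

\begin{theorem}\label{thm:any}
A prior with no zero restrictions is separable in every ordering in $\cP$ if and
only if the parameters $\theta_{K_r|J_{r-1}}$, $r=1,\ldots,m$, are independent
and each has a law that is
\begin{enumerate}
\item[(a)] arbitrary, if $|L_r|=1$;
\item[(b)] in $\cC_{ij}$, if $L_r=\{i,j\}$;
\item[(c)] in $\cC$, if $|L_r|\ge3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:three}
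Let $n\ge3$. Among priors with no zero restrictions, separability in every
ordering in $\cP$ implies membership of $\cC$ if and only if $m=1$ and the
orderings end in at least three different variables. The least number of
orderings with this property is three.
\end{corollary}

Both proofs are in Appendix~B. One can take $(1,\ldots,n)$, its reverse, and any
ordering that ends in~$2$.

\section{Extensions}\label{s:ext}

We first consider priors that may have zero restrictions, together with sets of
orderings that need not be suitable. Here we do not have an explicit list of
priors, but there is an exact local criterion. It is an analogue for priors of
the arc-reversal theorem of Chickering (1995).

\begin{proposition}\label{prop:swap}
Let an arbitrary prior be separable in the ordering $\pi$.

(i) Suppose $\pi$ begins with the set $I$, followed by $i$ and then $j$. The
prior remains separable after $i$ and $j$ are exchanged if and only if
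$\Sigma_{ij\cdot I}=0$ almost surely or $\theta_{\{i,j\}|I}\in\cC_{ij}$.

(ii) The prior is separable in $\pi'$ if and only if $\pi'$ can be reached from
$\pi$ by a sequence of such exchanges.
\end{proposition}

Our second extension replaces orderings by single block partitions, in the case
$k=0$. Then $J$ is a cut if and only if, with $K=N\setminus J$,
\[
 \Omega_{JJ}-\Omega_{JK}\Omega_{KK}^{-1}\Omega_{KJ}\ \ind\
 (\Omega_{JK},\Omega_{KK}).
\]
This is the condition that Geiger and Heckerman (2002) impose for all $J$.

\begin{theorem}\label{thm:three}
Let $k=0$ and $n\ge3$, and suppose that no nontrivial linear combination of the
entries $\Omega_{rs}$, $r\le s$, is almost surely constant. Then $\Omega$ has a
Wishart distribution if and only if the three sets
\[
 N\setminus\{1\},\qquad N\setminus\{2\},\qquad\{1,2\}
\]
are cuts. The third set may be replaced by $\{1\}$ together with any proper
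subset of $N$ that contains $\{1,2\}$. No two cuts suffice.
\end{theorem}

Both results are proved in Appendix~B.

\section{Application: The Asymmetric Conjugate Prior}\label{s:app}

The prior of Chan (2022) is separable in the ordering $(1,\ldots,n)$. Equation
$i$ has a normal-inverse-gamma prior with mean $m_i$ and a diagonal, positive
definite column covariance. Let $V_{\beta,i}$ be the block of this matrix that
belongs to $x_t$. That paper gives two ways to choose it.

In the \emph{structural} version, the entry of $V_{\beta,i}$ for lag $l$ of
variable $j$ is $\kappa_1/(l^2s_j^2)$ if $j=i$ and $\kappa_2/(l^2s_j^2)$
otherwise, where the $s_j^2$ are fixed scales. In the \emph{reduced-form}
version (Appendix~D of that paper), the entry for a lag is
$\tilde v_i+\sum_{h<i}(\tilde v_h+\tilde m_h^2/s_h^2)$. Here $\tilde m_h$ and
$\tilde v_h>0$ are the reduced-form hyperparameters for that lag in
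equation~$h$.

\begin{corollary}\label{cor:acp}
Take the structural version with $\kappa_1\ne\kappa_2$, or the reduced-form
version with any hyperparameters. The prior is separable only in the ordering in
which it is specified. Hence no choice of independent priors for the equations
of another ordering can reproduce it.
\end{corollary}

The proof is in Appendix~B. The order invariance established in Chan (2022) for
$\Sigma$ therefore cannot be extended to the coefficients.

The size of the effect can be computed. Take the structural version with
$m_i=0$ and the baseline choice $\Sigma\sim\IW_{3/2}(\mathrm{diag}(s_1^2,\ldots,
s_n^2))$. The error variance of equation $i$ has mean $s_i^2/i$, and the
coefficient $\alpha_{ih}$ on $y_{h,t}$ has variance $s_i^2/(is_h^2)$. Write the
prior variance of the reduced-form coefficient on lag $l$ of variable $j$ in
equation $i$ as $v_{ij}s_i^2/(l^2s_j^2)$.

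Row $i$ of $B$ equals the structural coefficient vector plus
$\sum_{h<i}\alpha_{ih}B_h$, and these terms are uncorrelated. Hence
$iv_{ij}=\kappa_{ij}+\sum_{h<i}v_{hj}$, where $\kappa_{ij}$ is $\kappa_1$ for
$i=j$ and $\kappa_2$ otherwise. By induction,
\begin{equation}\label{eq:var}
 v_{ij}=\kappa_2+(\kappa_1-\kappa_2)\times
 \begin{cases}0,&i<j,\\ 1/j,&i=j,\\ 1/\{j(j+1)\},&i>j.\end{cases}
\end{equation}
With $n=15$, $\kappa_1=0.04$ and $\kappa_2=0.0016$, moving a variable from first
to last place lowers its own-lag variance factor from $0.04$ to $0.00416$.

Order invariance can be restored by giving up separability. Average this prior
over all $n!$ orderings. The hyperparameters of an equation depend only on its
variable $i$ and its set $J$ of predecessors, and so does its closed-form
marginal likelihood $p(i\mid J)$. As in Koivisto and Sood (2004), the marginal
likelihood of the mixture is $F(N)/n!$, where
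\[
 F(\emptyset)=1,\qquad F(J)=\sum_{i\in J}F(J-i)\,p(i\mid J-i).
\]
Averaging \eqref{eq:var} shows that the own-lag factor exceeds the other-lag
factor by $(\kappa_1-\kappa_2)(n-1)^{-1}\sum_{j=2}^n1/j$, so some cross-variable
shrinkage is kept. The price is $n2^{n-1}$ regressions in place of~$n$.

\section{Concluding Remarks and Future Research}\label{s:conc}

We classified the priors whose recursive equations are independent in every
ordering, and found which orderings are enough to check. For equations with
correlated errors, a prior cannot have all three of equation-by-equation
independence, order invariance and cross-variable shrinkage.

Two questions remain. Theorem~\ref{thm:three} treats particular block
partitions. A classification for every family of partitions appears to need a
converse of the matrix Matsumoto--Yor property without densities; see
Ko{\l}odziejek (2017) for the case with densities. It would also be useful to
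know whether some non-separable prior of Minnesota type is order invariant and
has a marginal likelihood that can be evaluated exactly in polynomial time.

\section*{Appendix A: Auxiliary Results}

For $I\subset J\subset U$, the parameter $\theta_{U\setminus I|I}$ is in
one-to-one correspondence with its marginal and conditional parts
$(\theta_{J\setminus I|I},\theta_{U\setminus J|J})$. This gives the first two
facts below.
\begin{enumerate}
\item[(F1)] If $J$ is a cut and $I\subset J\subset U$, then $J\setminus I$ is a
cut for the model $\theta_{U\setminus I|I}$.
\item[(F2)] Let $I\subset J$. If $J$ is a cut and $I$ is a cut for $\theta_J$,
then $I$ is a cut. If $I$ is a cut and $J\setminus I$ is a cut for
$\theta_{N\setminus I|I}$, then $J$ is a cut.
\item[(F3)] Suppose $\Sigma$ is almost surely block diagonal with blocks $G$.
Then the prior is separable in an ordering if and only if the $\theta_G$ are
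independent and each is separable in the induced ordering.
\end{enumerate}
Fact (F3) holds because each equation is then an equation of its own block,
padded with zeros.

We also use that $|\Omega|^{\lambda-1}\e^{-\tr(S\Omega)/2}$, $\lambda>0$, is
integrable over the cone only if $S$ is positive definite. Indeed, if $\xi\ne0$
and $\xi'S\xi\le0$, its integral along every ray $\Omega+t\xi\xi'$, $t>0$,
diverges.

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:bartlett}}:
(i) For $\lambda<\infty$, the partition theorem for the Wishart law (Muirhead,
1982, Theorem 3.2.10) gives $\Sigma_{JJ}\ind(\alpha,\Sigma_{KK\cdot J})$, with
\begin{gather*}
 \Sigma_{JJ}\sim\IW_\lambda(S_{JJ}),\qquad
 \Sigma_{KK\cdot J}\sim\IW_{\lambda+|J|/2}(S_{KK\cdot J}),\\
 (\alpha\mid\Sigma_{KK\cdot J})\sim\MN(\bar\alpha,\Sigma_{KK\cdot J},Q).
\end{gather*}
For $\lambda=\infty$ these statements are trivial. Given $\Sigma$, the matrices
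$B_J$ and $B_K-\alpha B_J$ are independent, with laws
\begin{equation}\label{eq:split}
 \MN(M_J,\Sigma_{JJ},V)\quad\text{and}\quad
 \MN(M_K-\alpha M_J,\Sigma_{KK\cdot J},V).
\end{equation}
Combining these facts proves (i).

(ii) The mean and scale of $\theta_{K|J}$ can be solved for $M_K$, $S_{KJ}$ and
$S_{KK}$, with $S$ positive definite. By (i), the resulting member of $\cC$ has
the same two independent parts as the given prior.

(iii) Let $J=N-i$. In case \eqref{eq:free}, replace $\Omega_{JJ}$ by
$W=\Omega_{JJ}-\Omega_{Ji}\Omega_{iJ}/\Omega_{ii}=\Sigma_{JJ}^{-1}$. This is a
translation that depends only on row $i$ of $\Omega$, and that row contains
$\Omega_{ij}$. Since $|\Omega|=\Omega_{ii}|W|$, the measure factors into
$|W|^{\lambda-1}\e^{-\tr(S_{JJ}W)/2}\di W$ and a measure for row $i$. So
$\Sigma_{JJ}$ is inverse-Wishart and independent of that row. In the other case
$\Sigma_{JJ}$ is constant. In both cases \eqref{eq:split} shows that $J$ is a
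cut with $\theta_J\in\cC$, and (i) and (F2) finish the proof. \hfill$\square$

\medskip
The next lemma allows us to combine information from different orderings. Its
proof uses the backward iteration of random affine maps, as in Vervaat (1979).

\begin{lemma}\label{lem:meet}
(i) Let $N$ be the disjoint union of nonempty sets $A$ and $C$. If a random
vector $Z$ satisfies $\theta_{C|A}\ind(Z,\theta_A)$ and
$\theta_{A|C}\ind(Z,\theta_C)$, then $Z\ind\theta_A$.

(ii) The intersection of two cuts is a cut.
\end{lemma}

\noindent\textbf{Proof}: (i) If $\theta_{C|A}=((U_0,F),W_0)$, then
$\theta_C=(U_0+FB_A,\,W_0+F\Sigma_{AA}F')$. By hypothesis, replacing
$\theta_{C|A}$ in this formula by an independent copy does not change the law of
$(Z,\theta_C)$. The same holds with $A$ and $C$ exchanged. Composing the two
steps gives a random map
\[
 f(X,Y)=(U+RX,\ W+RYR'),\qquad W\text{ positive definite},
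\]
which is independent of $(Z,\theta_A)$ and is such that $(Z,f(\theta_A))$ has
the law of $(Z,\theta_A)$. Let $f_1,f_2,\ldots$ be independent copies of $f$,
independent of $(Z,\theta_A)$. Put $g_m=f_1\circ\cdots\circ f_m$ and
$\Pi_m=R_1\cdots R_m$, with $\Pi_0=I$. Then $(Z,g_m(\theta_A))$ has the law of
$(Z,\theta_A)$ for all $m$.

The second component of $g_m(\theta_A)$ dominates
$\sum_{j\le m}\Pi_{j-1}W_j\Pi_{j-1}'$. These increasing sums are therefore
bounded in probability, so they converge, and $\Pi_{j-1}W_j\Pi_{j-1}'\to0$
almost surely. Choose $\epsilon>0$ such that the least eigenvalue of $W$ exceeds
$\epsilon$ with probability at least $1/2$. As $W_j\ind\Pi_{j-1}$, for every
$\delta>0$ we have
\[
 \tfrac12P(\|\Pi_{j-1}\|^2>\delta)\le
 P\big(\tr(\Pi_{j-1}W_j\Pi_{j-1}')>\epsilon\delta\big)\to0 .
\]
Hence $g_m(\theta_A)-g_m(0,0)=(\Pi_mB_A,\Pi_m\Sigma_{AA}\Pi_m')\to0$ in
probability. Thus $(Z,\theta_A)$ is the limit in law of $(Z,g_m(0,0))$, whose
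two components are independent.

(ii) Let $J$ and $K$ be cuts, neither containing the other. Put $I=J\cap K$,
$A=J\setminus K$ and $C=K\setminus J$. Apply (i) to the model
$\theta_{A\cup C|I}$ with $Z=\theta_I$. It gives $\theta_I\ind\theta_{A|I}$, so
$I$ is a cut for $\theta_J$. Now use (F2). \hfill$\square$

\begin{lemma}\label{lem:assemble}
(i) Suppose the prior is separable in some ordering, every singleton is a cut,
and all the $\theta_i$ are in $\cC$ with the same column covariance $V$. Then
$(B\mid\Sigma)\sim\MN(M,\Sigma,V)$ for a nonrandom $M$.

(ii) Let $\mathcal J$ be a family of cuts $J$ for which $\Sigma_{JJ}$ has an
$\IW_\lambda$ law, with a common $\lambda\le\infty$. Suppose every set
$\{r,s\}\ne\{i,j\}$, including those with $r=s$, lies in a member of
$\mathcal J$. Then $\Sigma$ has one of the laws allowed in $\cC_{ij}$. If
$\{i,j\}$ also lies in a member, then $\Sigma$ has an $\IW_\lambda$ law.
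\end{lemma}

\noindent\textbf{Proof}: (i) Let the ordering be $(1,\ldots,n)$. Write
$\Sigma=L\,\mathrm{diag}(\sigma_1^2,\ldots,\sigma_n^2)L'$ with $L$ unit lower
triangular, and condition on $\Sigma$. By separability, the rows $\beta_i$ of
$L^{-1}B$ are independent. Since $\{i\}$ is a cut, the law of $B_i$ given
$\Sigma$ is its law given $\Sigma_{ii}$, namely $\mathcal N(M_i,\Sigma_{ii}V)$.
Now
\[
 B_i=\beta_i+\sum_{j<i}L_{ij}\beta_j,\qquad
 \Sigma_{ii}=\sigma_i^2+\sum_{j<i}L_{ij}^2\sigma_j^2 .
\]
Dividing characteristic functions shows, by induction on $i$, that
$\beta_i\sim\mathcal N((L^{-1}M)_i,\sigma_i^2V)$. This is the claim.

(ii) The case $\lambda=\infty$ is immediate, so let $\lambda<\infty$. The scale
matrices agree on overlaps, so they are the blocks $S_{JJ}$ of one symmetric
matrix $S$. Define a Radon measure on the open cone by
\[
 \mu(\di\Omega)=|\Omega|^{1-\lambda}\e^{\tr(S\Omega)/2}P(\di\Omega).
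\]
Let $J\in\mathcal J$ and $K=N\setminus J$. The matrix
$\Omega_{JJ}-\Omega_{JK}\Omega_{KK}^{-1}\Omega_{KJ}$ is Wishart, is independent
of $(\Omega_{JK},\Omega_{KK})$, and has determinant $|\Omega|/|\Omega_{KK}|$.
Given the other entries, $\Omega_{JJ}$ therefore has density proportional to
$|\Omega|^{\lambda-1}\e^{-\tr(S_{JJ}\Omega_{JJ})/2}$ on the corresponding section
of the cone. It follows that $\partial\mu/\partial\Omega_{rs}=0$, in the sense
of distributions, for all $r,s\in J$.

So all partial derivatives of $\mu$ vanish, except possibly the one in
$\Omega_{ij}$. The sections of the cone with $\Omega_{ij}$ fixed are convex,
hence connected. Thus $\mu$ is the product of a measure $H(\di\Omega_{ij})$ and
Lebesgue measure in the other entries, which is \eqref{eq:free}. If the
remaining derivative also vanishes, $\mu$ is a multiple of Lebesgue measure, and
$S$ is positive definite by integrability. \hfill$\square$

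\medskip
The last lemma solves the problem for two equations. Step~1 of its proof is, in
substance, Theorem~4.1 of Letac and Weso{\l}owski (2000), for which we give a
short argument by second moments. Step~2 uses the Darmois--Skitovich theorem
(Kagan, Linnik and Rao, 1973, Chapter~3): if two linear forms in two independent
random variables are independent, and all four coefficients are nonzero, then
both variables are normal, possibly with variance zero.

\begin{lemma}\label{lem:pair}
Let $n=2$ and $\Sigma_{12}\not\equiv0$, and let $\{1\}$ and $\{2\}$ be cuts.

(i) The parameters $\theta_1$ and $\theta_2$ are in $\cC$, with the same shape
and the same column covariance. Moreover, $\theta\in\cC_{12}$.

(ii) If also $\theta_{2|1}\in\cC$, then $\theta\in\cC$.
\end{lemma}

\noindent\textbf{Proof}: Write
\begin{gather*}
 \Omega=\begin{pmatrix}a&c\\c&d\end{pmatrix},\qquad
 \tau_1=\frac1{\Sigma_{11}}=a-\frac{c^2}d,\qquad
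 \tau_2=\frac1{\Sigma_{22}}=d-\frac{c^2}a,\\
 \Delta=|\Omega|=\tau_1d=\tau_2a .
\end{gather*}
The hypotheses say that
\begin{equation}\label{eq:hyp}
 (\tau_2,B_2)\ind(a,c,\,aB_1+cB_2),\qquad
 (\tau_1,B_1)\ind(d,c,\,cB_1+dB_2).
\end{equation}
For almost every value of $c$, conditioning on it preserves \eqref{eq:hyp} and
the laws of $\theta_1$ and $\theta_2$. In Steps 1--3 we work under the
conditional law given one such value $c\ne0$.

\emph{Step 1: the variances.} For $p,q>0$, reweight the law by $\e^{-pa-qd}$,
and let $\E$ denote the resulting expectation. The weight is $\e^{-q\tau_2}$
times a function of $a$, and it is also $\e^{-p\tau_1}$ times a function of $d$.
So we still have $\tau_2\ind a$ and $\tau_1\ind d$, and these variables now have
all moments. We find
\[
 \E[\Delta a]=\E\tau_2\,\E a^2,\qquad
 \E[\Delta d]=\E\tau_2^2\,\E a+c^2\E\tau_2 .
\]
Multiplying, and using $\E\Delta^r=\E\tau_2^r\,\E a^r$, gives
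\[
 \E[\Delta a]\,\E[\Delta d]=\E\Delta\,\E\Delta^2
 +c^2\,\E\Delta^2\,\frac{(\E\tau_2)^2}{\E\tau_2^2}.
\]
By symmetry the same identity holds with $\tau_1$ in place of $\tau_2$. Hence
$\E\tau_1^2/(\E\tau_1)^2=\E\tau_2^2/(\E\tau_2)^2$. The left side depends only on
$p$ and the right side only on $q$, so both equal a constant $1+1/\lambda$ with
$0<\lambda\le\infty$.

Thus the Laplace transform $\phi$ of either $\tau_i$, before reweighting, solves
$\phi\phi''=(1+1/\lambda)(\phi')^2$ on $(0,\infty)$, with $\phi(0+)=1$. If
$\lambda<\infty$, both $\tau_i$ are gamma with shape $\lambda$. If
$\lambda=\infty$, both are constant.

\emph{Step 2: the conditional law of the coefficients.} Return to the unweighted
law, and put $\alpha_1=-c/a=\Sigma_{12}\tau_2$ and
$\alpha_2=-c/d=\Sigma_{12}\tau_1$. By \eqref{eq:hyp}, given $\Sigma$ we have
$B_2\ind B_1-\alpha_1B_2$ and $B_1\ind B_2-\alpha_2B_1$. Moreover, the
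conditional law of $B_i$ depends only on $\tau_i$.

Fix $\xi\in\R^k$, and put $X=B_2\xi$ and $Y=(B_1-\alpha_1B_2)\xi$. Given
$\Sigma$, these are independent, and so are
\[
 B_1\xi=\alpha_1X+Y\quad\text{and}\quad
 (B_2-\alpha_2B_1)\xi=(1-\alpha_1\alpha_2)X-\alpha_2Y .
\]
As $0<\alpha_1\alpha_2<1$, the Darmois--Skitovich theorem shows that $X$ and $Y$
are conditionally normal. The conditional covariance of $B_1\xi$ and $B_2\xi$
equals both $\alpha_1\Var(B_2\xi\mid\Sigma)$ and
$\alpha_2\Var(B_1\xi\mid\Sigma)$. Since $\xi$ is arbitrary,
\[
 (B_i\mid\Sigma)\sim\mathcal N\big(M_i(\tau_i),V_i(\tau_i)/\tau_i\big),\qquad
 V_1(\tau_1)=V_2(\tau_2)\ \text{almost surely}.
\]
Apply Lemma~\ref{lem:meet}(i) with $Z=V_1(\tau_1)=V_2(\tau_2)$. It shows that
$Z$ is independent of $\theta_1$, of which it is a function. So $Z$ is a
constant $V$.

\emph{Step 3: the conditional means are constant.} Fix $\xi$, and put
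$z_i=M_i(\tau_i)\xi$ and $z=(z_1,z_2)'$. Taking expectations given $\Sigma$ in
\eqref{eq:hyp} shows that $az_1+cz_2$ is a function of $a$, and that
$cz_1+dz_2$ is a function of $d$. Now let $\E$ refer to the law reweighted by
\[
 w=\Delta\,\e^{-pa-qd-z'\Omega z},\qquad p,q>0.
\]
Since $z'\Omega z=\tau_2z_2^2+(az_1+cz_2)^2/a$, the weight is
$\tau_2\e^{-q\tau_2-\tau_2z_2^2}$ times a function of $a$. It factors in the
same way in $\tau_1$ and $d$. So again $\tau_2\ind a$ and $\tau_1\ind d$. All
expectations below are finite, because $z_i^2\le z'\Omega z/\tau_i$,
$\Delta/\tau_i\le a+d$, $1/a\le d/c^2$ and $1/d\le a/c^2$.

Put $\tilde z_i=z_i-\E z_i$ and $C_i=\E[\tau_i\tilde z_i]$. The variable
$u=a\tilde z_1+c\tilde z_2$ is a function of $a$, so
$\E[\tau_2u]=\E\tau_2\,\E u$. Using $\tau_2a=\tau_1d$ and $a=\tau_1+c^2/d$, we
compute
\[
 \E[\tau_2u]=C_1\E d+cC_2,\qquad \E u=C_1 .
\]
As $\E d-\E\tau_2=c^2\E[1/a]$, it follows that $C_2=C_1\E\alpha_1$. By symmetry,
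$C_1=C_2\E\alpha_2$.

On the other hand, $\Sigma_{11}=1/a+\alpha_1^2\Sigma_{22}$ gives
$\E\Sigma_{11}>\E\alpha_1^2\,\E\Sigma_{22}$, and likewise
$\E\Sigma_{22}>\E\alpha_2^2\,\E\Sigma_{11}$. Hence
$|\E\alpha_1\,\E\alpha_2|<1$, and so $C_1=C_2=0$.

Now $\E z_2$ depends only on $q$, and its derivative is $-C_2=0$. Call its value
$\bar z$. Under the unweighted law,
$(z_2-\bar z)\tau_2\e^{-\tau_2z_2^2}\e^{-q\tau_2}$ then has mean zero for every
$q>0$. Since $z_2$ is a function of $\tau_2$, uniqueness of Laplace transforms
gives $z_2=\bar z$ almost surely. The same argument applies to $z_1$.

Steps 1--3 prove the claims about $\theta_1$ and $\theta_2$, whose laws were not
changed by conditioning on $c$. Lemma~\ref{lem:assemble}, applied to the
original prior with the cuts $\{1\}$ and $\{2\}$, gives $\theta\in\cC_{12}$.
This proves (i).

(ii) By assumption, $(\alpha_2\mid d)\sim\mathcal N(\bar\alpha,v/d)$ for
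constants $\bar\alpha$ and $v\ge0$. Suppose first that $\lambda=\infty$. Then
$\Sigma_{22}=1/d+\alpha_2^2\Sigma_{11}$ makes $\alpha_2^2$ a function of $d$. So
$v=0$, and $\Sigma$ is constant.

Suppose now that $\lambda<\infty$. Absorb $S_{12}$ into $H$ and integrate $a$
out of \eqref{eq:free}. The law of $d$ is equivalent to Lebesgue measure on
$(0,\infty)$, and the law of $c$ given $d$ is proportional to
$\e^{-S_{11}c^2/(2d)}H(\di c)$. This law is also $\mathcal N(-\bar\alpha d,vd)$.
If $v=0$, then $H$ is concentrated at $-\bar\alpha d$ for almost every $d$, which
forces $c=0$ almost surely. So $v>0$ and, for almost every $d$,
\[
 H(\di c)\propto\exp\Big\{\Big(S_{11}-\frac1v\Big)\frac{c^2}{2d}
 -\frac{\bar\alpha c}v\Big\}\di c .
\]
Comparing two values of $d$ gives $S_{11}=1/v$. Hence $H$ has a log-linear
density, and $\Omega$ is Wishart. \hfill$\square$

\section*{Appendix B: Proofs of the Main Results}

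\noindent\textbf{Proof of Proposition~\ref{prop:two}}: The set $\{i\}$ is the
intersection, over $\cP$, of the initial segments that end in $i$. So it is a
cut by Lemma~\ref{lem:meet}. By (F1), Lemma~\ref{lem:pair} applies to
$\theta_{\{i,j\}}$ for each edge $\{i,j\}$ of the correlation graph. On a
component $G$ with $|G|\ge2$, all the $\theta_i$ are therefore in $\cC$, with a
common shape and a common column covariance. By (F3), the components are
independent and each is separable in some ordering. Now apply
Lemma~\ref{lem:assemble}(i) to $\theta_G$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}}: By Lemma~\ref{lem:bartlett}
and (F3), (c) implies (b), and (b) clearly implies (a).

Assume (a). Since $\cP$ is suitable, each pair $\{i,j\}$ is the intersection,
over $\cP$, of the shortest initial segments that contain it. By
Lemma~\ref{lem:meet}, all pairs and all singletons are cuts. Take as blocks the
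components of the correlation graph, which are independent by (F3). Blocks of
size two are covered by Lemma~\ref{lem:pair}.

Let $G$ be a block with $|G|\ge3$. Any two variables appear in both orders in a
suitable set. So Proposition~\ref{prop:two} gives the law of $B_G$ given
$\Sigma$, and its proof shows that the $\theta_i$, $i\in G$, have a common shape
$\lambda$. It remains to find the law of $\Sigma_{GG}$.

Let $T\subset G$ be a set of three variables that is connected in the
correlation graph. All its subsets are cuts for $\theta_T$. The matrix
$\Sigma_{TT}^{-1}$ is not almost surely block diagonal for any fixed nontrivial
partition. We may therefore label $T=\{1,2,3\}$ so that its $(1,3)$ and $(2,3)$
entries are both $\not\equiv0$. Apply Lemma~\ref{lem:pair}(i) to
$\theta_{\{2,3\}|1}$ and to $\theta_{\{1,3\}|2}$. We obtain:
\begin{itemize}
\item $\theta_{2|1}$ and $\theta_{3|1}$ are in $\cC$, with the same column
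covariance;
\item $\theta_{1|2}$ and $\theta_{3|2}$ are in $\cC$, with the same column
covariance.
\end{itemize}
By Lemma~\ref{lem:pair}(ii), $\theta_{\{i,j\}}\in\cC$ for each edge $\{i,j\}$ in
$T$. Every edge of $G$ lies in such a triple. If $\lambda=\infty$, it follows
that $\Sigma_{GG}$ is constant, and we are done.

Let $\lambda<\infty$. Variable $1$ has a neighbor $j\in\{2,3\}$. By
\eqref{eq:VJ}, the column covariance of $\theta_{j|1}$ has a positive diagonal
entry for the regressor $y_{1,t}$. That matrix is shared by $\theta_{2|1}$ and
$\theta_{3|1}$. So $\Sigma_{12}/\Sigma_{11}$ and $\Sigma_{13}/\Sigma_{11}$ are
both nonconstant, and $1$ is joined to both $2$ and $3$. In the same way, $2$ is
joined to both $1$ and $3$.

Thus every connected triple is a triangle, and the connected graph $G$ is
complete. Every pair in $G$ is now a cut with an $\IW_\lambda$ marginal.
Lemma~\ref{lem:assemble}(ii) shows that $\Sigma_{GG}$ has an $\IW_\lambda$ law.
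This proves (c).

Finally, suppose $\cP$ is not suitable, say because no ordering in $\cP$ puts
$3$ after both $1$ and $2$. Give $\theta_{\{1,2,3\}}$ a law in
$\cC_{12}\setminus\cC$ under which its covariance matrix has a density. Make all
other variables independent blocks of size one. By
Lemma~\ref{lem:bartlett}(iii) and (F3), this prior satisfies (a). It violates
(c), and so, by what we have proved for the set of all orderings, it violates
(b). \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:any}}: Sufficiency follows from
Lemma~\ref{lem:bartlett}. For necessity, each $J_r$ is a cut, so the parameters
$\theta_{K_r|J_{r-1}}$ are independent. Each has no zero restrictions and is
separable in the induced orderings, which have no nontrivial initial segment in
common. We may therefore assume that $m=1$ and $n\ge2$.

Let $1$ and $2$ be last variables of orderings in $\cP$, so that $N-1$ and $N-2$
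are cuts. Call $I\subset N\setminus\{1,2\}$ \emph{good} if it is a cut and, with
$T=N\setminus I$, the parameters $\theta_{T-1|I}$ and $\theta_{T-2|I}$ are in
$\cC$ with the same shape and column covariance. The set $N\setminus\{1,2\}$ is
good by Lemmas~\ref{lem:meet} and~\ref{lem:pair}(i).

If $I$ is good and $t\notin I$, then $I+t$ is a cut. To see this, suppose by
symmetry that $t\ne1$. Then $\{t\}$ is a cut for $\theta_{T-1|I}$ by
Lemma~\ref{lem:bartlett}(i). Two applications of (F2) show that $I+t$ is a cut
for $\theta_{N-1}$, and then for $\theta$.

We claim that every nonempty good set $I$ has a good subset with one element
fewer. As $m=1$, there is an ordering in $\cP$ of which $I$ is not an initial
segment. Let $r$ be the last element of $I$ in this ordering, let $K$ be the set
of its predecessors, and put $I'=I-r$. The cut $K$ contains $I'$ and some
$t\notin I$, but it does not contain $r$. By Lemma~\ref{lem:meet}, the sets
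\[
 I'=K\cap I\qquad\text{and}\qquad I'+t=K\cap(I+t)
\]
are cuts. By (F1), both singletons are cuts for the model $\theta_{\{r,t\}|I'}$.
Also $\Sigma_{rt\cdot I'}\not\equiv0$ and $\theta_{t|I}\in\cC$.
Lemma~\ref{lem:pair}(ii) gives $\theta_{\{r,t\}|I'}\in\cC$.

Hence $\theta_{r|I'}\in\cC$, and its law determines the shape and column
covariance of $\theta_{t|I}$ as in Lemma~\ref{lem:bartlett}(i). These are also
the shape and column covariance of $\theta_{T-1|I}$ and $\theta_{T-2|I}$. Apply
Lemma~\ref{lem:bartlett}(ii), with the cut $\{r\}$, to the models
$\theta_{T-1+r|I'}$ and $\theta_{T-2+r|I'}$. It shows that $I'$ is good, which
proves the claim.

By induction, the empty set is good. So $\theta_{N-1}$ and $\theta_{N-2}$ are in
$\cC$ with the same shape and column covariance, and every singleton is a cut.
Lemma~\ref{lem:assemble} gives $\theta\in\cC_{12}$. If there is a third last
variable, say $3$, the same argument for the pair $\{1,3\}$ shows that
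$\theta_{N-3}\in\cC$ with the same shape. As $N-3$ contains $\{1,2\}$,
Lemma~\ref{lem:assemble}(ii) gives $\theta\in\cC$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:three}}: Sufficiency is
Theorem~\ref{thm:any}. If $m>1$, give $\theta_{J_1}$ and
$\theta_{N\setminus J_1|J_1}$ independent laws in $\cC$, with densities and with
equal shapes. By Lemma~\ref{lem:bartlett}(i), this prior is separable in every
ordering in $\cP$ but is not in $\cC$. If all orderings end in $i$ or $j$, take
a member of $\cC_{ij}\setminus\cC$ with a density. In particular, two orderings
never suffice. The three listed after the corollary satisfy the condition.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:swap}}: (i) The exchange
introduces one new initial segment, $I+j$. Since $I$ and $I+i+j$ are cuts, (F1)
and (F2) show that $I+j$ is a cut if and only if $\{j\}$ is a cut for
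$\theta_{\{i,j\}|I}$. If $\Sigma_{ij\cdot I}=0$ almost surely, this holds by
(F3). Otherwise, use Lemmas~\ref{lem:pair}(i) and~\ref{lem:bartlett}(iii).

(ii) Sufficiency follows from (i). Conversely, let the prior be separable in
$\pi'$. Starting from $\pi$, move the last variable of $\pi'$ to the end by
adjacent exchanges. Then move the second-last variable of $\pi'$ to its place,
and so on. Every initial segment met along the way is the intersection of an
initial segment of $\pi$ and one of $\pi'$. By Lemma~\ref{lem:meet}, the prior
is separable in each intermediate ordering, so each exchange is of the kind
in~(i). \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:three}}: Under a Wishart law every
set is a cut. For the converse, note that $\{1\}=\{1,2\}\cap(N-2)$. By
Lemma~\ref{lem:meet}, it is enough to assume that $N-1$, $N-2$, $\{1\}$ and some
$K$ with $\{1,2\}\subset K\ne N$ are cuts.

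\emph{Step 1: the last two equations.} Put $T=\{1,2\}$ and $R=N\setminus T$. The
set $R$ is a cut, and $\Omega_{12}\not\equiv0$. By Lemma~\ref{lem:pair}(i),
$\theta_{T|R}\in\cC_{12}$, and $\theta_{1|R}$ and $\theta_{2|R}$ are in $\cC$
with a common shape $\lambda'$ and column covariance $V$. If $\lambda'=\infty$,
then $\Omega_{11}/\Omega_{22}$ is constant. If $V\xi=0$ for some $\xi\ne0$, then
$\Omega_{TT}^{-1}\Omega_{TR}\xi$ is constant. Either case gives a linear relation
among the entries of $\Omega$. So $\lambda'<\infty$ and $V$ is positive
definite.

\emph{Step 2: the law of $\Sigma_{11}$.} Write the precision matrix of the
variables in $R+1$ as
\[
 \Lambda=\begin{pmatrix}a&c'\\c&D\end{pmatrix},
\]
where $a$ belongs to variable $1$. By (F1),
\[
 W=D-cc'/a=\Sigma_{RR}^{-1}\ \ind\ (a,c),\qquad
 \tau=a-c'D^{-1}c=1/\Sigma_{11}\ \ind\ (c,D).
\]
By Step 1, $a$ is gamma with shape $\lambda'$, and
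$(c\mid a)\sim\mathcal N(-a\bar\alpha,aV)$ for some vector $\bar\alpha$.

Condition on a typical $c\ne0$, and put $d=1/(c'D^{-1}c)$. Then $a-1/d=\tau$ is
independent of $d$. By the Sherman--Morrison formula, $d-1/a=1/(c'W^{-1}c)$,
which is independent of $a$. Lemma~\ref{lem:pair}(i), applied to the $2\times2$
precision matrix with entries $a,1,d$, shows that $\tau$ is gamma or constant.
It is not constant, since $1/\tau=1/a+c'W^{-1}c/a^2$ and, given $(c,W)$, $a$ has
a density. As $\tau\ind c$, the unconditional law of $\tau$ is gamma, say with
shape $\lambda$ and rate $s/2$.

\emph{Step 3: the law of $W$.} As in the proof of
Lemma~\ref{lem:assemble}(ii), the measure
\[
 \mu=|\Lambda|^{1-\lambda}\e^{\{sa+\tr(V^{-1}D)\}/2}P(\di\Lambda)
\]
has zero derivative in $a$ when $(c,D)$ is held fixed. Change to the coordinates
$(a,c,W)$, with unit Jacobian. The known density of $(a,c)$ gives
\[
 \mu=g(a)\,\e^{-\bar\alpha'V^{-1}c}\,\di a\,\di c\,\rho(\di W),\qquad
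 \rho=|W|^{1-\lambda}\e^{\tr(V^{-1}W)/2}P(\di W),
\]
where $g(a)\propto a^{\lambda'-\lambda-|R|/2}\e^{\gamma a}$ for a constant
$\gamma$. In these coordinates the derivative above is
$\partial_a+a^{-2}\partial_{cc'}$, where $\partial_{cc'}$ differentiates in $W$
in the direction $cc'$. Therefore
\[
 g'(a)\,\rho+a^{-2}g(a)\,\partial_{cc'}\rho=0 .
\]
This holds for all $a$ and $c$, since the left side is continuous in $(a,c)$
when applied to a test function of $W$.

Taking $c=0$ gives $g'=0$, so $\lambda'=\lambda+|R|/2$. Then
$\partial_{cc'}\rho=0$ for all $c$. The matrices $cc'$ span the symmetric
matrices, so $\rho$ is a multiple of Lebesgue measure. That is,
$\Sigma_{RR}\sim\IW_\lambda(V^{-1})$. By Lemma~\ref{lem:bartlett}(ii), the cuts
$R+1$ and $R+2$ both have $\IW_\lambda$ marginals. By
Lemma~\ref{lem:assemble}(ii), $\Omega$ has a law \eqref{eq:free} with
$\{i,j\}=\{1,2\}$.

\emph{Step 4: the free entry.} Put $O=N\setminus K$,
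$Z=\Omega_{KO}\Omega_{OO}^{-1}\Omega_{OK}$ and $U=\Omega_{KK}-Z$. By
\eqref{eq:free}, the law of $U$ given $(\Omega_{KO},\Omega_{OO})$ is
proportional to
\[
 |U|^{\lambda-1}\e^{-\tr(S_{KK}U)/2}\,H_{Z_{12}}(\di U_{12})
 \prod_{r\le s,\ \{r,s\}\ne\{1,2\}}\di U_{rs},
\]
where $H_z(\cdot)=H(\cdot+z)$. Since $K$ is a cut, this law does not depend on
the conditioning variables. These have an almost everywhere positive density, so
the law of $Z_{12}$ is equivalent to Lebesgue measure on $\R$.

Thus the measures $H_z$, for $z$ outside a null set, are proportional to one
another. Every real number is a difference of two such $z$. Hence
$H_z=\chi(z)H$ for all $z$, where $\chi$ is continuous and multiplicative, say
$\chi(z)=\e^{\eta z}$. The measure $\e^{-\eta x}H(\di x)$ is then translation
invariant. So $H$ has a log-linear density, and $\Omega$ is Wishart.

It remains to show that two cuts do not suffice. Given proper subsets $J$ and
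$K$ of $N$, choose $i\notin J$ and $j\notin K$, possibly equal. The entry
$\Omega_{ij}$ is a function of $\theta_{N\setminus J|J}$ and also of
$\theta_{N\setminus K|K}$. Reweighting a Wishart law by $2+\sin\Omega_{ij}$
preserves both cuts and gives a law with a density that is not Wishart.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:acp}}: Suppose the prior is
separable in a second ordering. By Proposition~\ref{prop:swap}(ii), it remains
separable after some $i$ and $i+1$ are exchanged. Put $I=\{1,\ldots,i-1\}$. The
prior has a density, and the parameter of equation $i+1$ is in $\cC$. So
$\theta_{\{i,i+1\}|I}\in\cC$ by Lemma~\ref{lem:pair}(ii), with finite shape.

The column covariance of equation $i+1$ is therefore obtained from that of
equation $i$ by \eqref{eq:VJ}, with $Q>0$ a scalar. It is diagonal, so $m_i=0$,
and then $V_{\beta,i+1}=V_{\beta,i}$. In the structural version, the entries for
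the lags of variable $i$ give $\kappa_1=\kappa_2$. In the reduced-form version,
each lag entry of $V_{\beta,i+1}-V_{\beta,i}$ equals
$\tilde v_{i+1}+\tilde m_i^2/s_i^2>0$. Both cases give a contradiction.
\hfill$\square$

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Arias, J. E., J. F. Rubio-Ram\'irez and M. Shin (2023): ``Macroeconomic
forecasting and variable ordering in multivariate stochastic volatility
models,'' \emph{Journal of Econometrics}, 235, 1054--1086.

Chan, J. C. C. (2022): ``Asymmetric conjugate priors for large Bayesian VARs,''
\emph{Quantitative Economics}, 13, 1145--1169; arXiv:2111.07170.

Chan, J. C. C., G. Koop and X. Yu (2024): ``Large order-invariant Bayesian VARs
with stochastic volatility,'' \emph{Journal of Business and Economic
Statistics}, 42, 825--837.

Chickering, D. M. (1995): ``A transformational characterization of equivalent
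Bayesian network structures,'' in \emph{Proceedings of the Eleventh Conference
on Uncertainty in Artificial Intelligence}, 87--98.

Dushnik, B. (1950): ``Concerning a certain set of arrangements,''
\emph{Proceedings of the American Mathematical Society}, 1, 788--796.

Geiger, D. and D. Heckerman (1998): ``A characterization of the bivariate
Wishart distribution,'' \emph{Probability and Mathematical Statistics}, 18,
119--131.

Geiger, D. and D. Heckerman (2002): ``Parameter priors for directed acyclic
graphical models and the characterization of several probability
distributions,'' \emph{Annals of Statistics}, 30, 1412--1440; corrected version,
arXiv:2105.03248.

Ho\c{s}ten, S. and W. D. Morris (1999): ``The order dimension of the complete
graph,'' \emph{Discrete Mathematics}, 201, 133--139.

Kagan, A. M., Yu. V. Linnik and C. R. Rao (1973): \emph{Characterization
Problems in Mathematical Statistics}. Wiley.

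Koivisto, M. and K. Sood (2004): ``Exact Bayesian structure discovery in
Bayesian networks,'' \emph{Journal of Machine Learning Research}, 5, 549--573.

Ko{\l}odziejek, B. (2017): ``The Matsumoto--Yor property and its converse on
symmetric cones,'' \emph{Journal of Theoretical Probability}, 30, 624--638.

Letac, G. and J. Weso{\l}owski (2000): ``An independence property for the
product of GIG and gamma laws,'' \emph{Annals of Probability}, 28, 1371--1383.

Litterman, R. B. (1986): ``Forecasting with Bayesian vector autoregressions:
five years of experience,'' \emph{Journal of Business and Economic Statistics},
4, 25--38.

Massam, H. and J. Weso{\l}owski (2006): ``The Matsumoto--Yor property and the
structure of the Wishart distribution,'' \emph{Journal of Multivariate
Analysis}, 97, 103--123.

Muirhead, R. J. (1982): \emph{Aspects of Multivariate Statistical Theory}.
Wiley.

Spencer, J. (1971): ``Minimal scrambling sets of simple orders,'' \emph{Acta
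Mathematica Academiae Scientiarum Hungaricae}, 22, 349--353.

Vervaat, W. (1979): ``On a stochastic difference equation and a representation
of non-negative infinitely divisible random variables,'' \emph{Advances in
Applied Probability}, 11, 750--783.

\endgroup
\end{document}
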